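\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Asymptotically exact $t$-$J$ model for strongly interacting fermions in a deep optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To find the lattice Hamiltonian of strongly interacting fermions without numerical fitting, we derive it from the continuum problem in the limit of a deep optical lattice. For any fixed number of atoms and sites, and for all interaction strengths outside a discrete set, we prove that the singly occupied states obey a $t$-$J$ model with three-site terms. The error is small compared with $t^2/\hbar\omega$, and the couplings are explicit functions of the scattering length that include all bands. The superexchange, $J$, contains an antiferromagnetic term set by the time needed to cross the barrier, and we locate its zeros on both sides of unitarity. The hopping of singlet pairs survives at these zeros. For two atoms at the excluded resonances we obtain the particle-assisted hopping rate of the general Hubbard model, which at unitarity is asymptotically equal to $t$.
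\end{abstract}

\maketitle

\section{Introduction}

Fermionic atoms in an optical lattice give experimental access to the basic models of quantum magnetism, with an interaction that a Feshbach resonance can make arbitrarily strong \cite{Bloch08}. The central energy scale of these models is the superexchange, which can be measured directly in double wells \cite{Trotzky08}. For a small scattering length $a_s$, the Hubbard model predicts $J=4t^2/U$. Once $a_s$ is comparable to the size of a lattice orbital, all bands take part and this prediction loses its basis.

Duan argued from symmetry and energetics that a single-band description should survive, either as a $t$-$J$ model or as a general Hubbard model with a particle-assisted hopping rate $g$ \cite{Duan}. Kestner and Duan tested this on numerical spectra of two atoms in a double well \cite{KD}. They found that $J$ changes sign on both sides of unitarity. They also found that the general Hubbard model applies near resonances with molecules in excited center of mass (c.m.)\ states \cite{KD2}. Later work solved the two-body problem numerically in a full lattice, yielding scattering amplitudes, bound states, the Hubbard $U$, and two-channel models \cite{Buchler10,Cui10,Wall12,Adlong24}. Reference \cite{Stecher11} computed the atom-molecule couplings numerically in one dimension and identified their dependence on parity. Corrections to $J$ that are perturbative in $a_s$ appear in Ref.~\cite{Mathy09}. We know of no analytic expression for $J$ across the resonance, and of no derivation of the $t$-$J$ model there with a controlled error.

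Our aim is twofold. First, we prove that the $t$-$J$ description becomes exact as the lattice deepens, for any fixed number of atoms, in a double well or in a finite lattice of one, two, or three dimensions. Second, we determine its parameters. With $\omega$ the frequency of a well, $\ell=\sqrt{\hbar/m\omega}$, and $\eta=\ell/a_s$, the singlet-triplet splitting is asymptotically
\begin{equation}\label{J}
J=\frac{4t^2}{\hbar\omega}\left[\omega\tau+\gamma-1+\sqrt{\frac{\pi}{2}}\,\eta-\sum_{n=1}^\infty\frac{1}{n\kappa_{n+1}(\eta-\kappa_n)}\right],
\qquad
\kappa_n=\frac{\sqrt2\,\Gamma(n/2)}{\Gamma\big((n-1)/2\big)} .
\end{equation}
Here $\gamma$ is Euler's constant and $\tau$ is the semiclassical traversal time of the barrier \cite{BL82}. For a lattice of depth $V_0$ and recoil energy $E_R$, $\omega\tau\simeq\ln(4\sqrt{V_0/E_R})$. (Our $J$ is twice that of Ref.~\cite{KD}.) We also obtain the three-site terms, which a double-well calculation cannot give, and the rate $g$ at every two-atom resonance.

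Section II defines the continuum problem and develops the estimates we need. Section III establishes the effective model and its region of validity, and then evaluates the parameters. Section IV discusses the scope of the results.

\section{Methods}

We consider $N=N_\uparrow+N_\downarrow\ge2$ fermions in a three-dimensional potential $V(\mathbf x)=\sum_\mu v_\mu(x_\mu)$ with at least $N$ wells, and set $\hbar=m=\omega=1$. Each $v_\mu$ is either harmonic, $z^2/2$, or equal to $v(z)=\lambda^2W(z/\lambda)$. For the lattice, $W(y)=\frac12\sin^2y$ along one, two, or three axes, each closed into a ring of at least four wells, and $\lambda=(V_0/E_R)^{1/4}$. For the double well, one axis carries a smooth even $W\ge0$ with exactly two zeros, at which $W''=1$. At infinity this $W$ is polynomially bounded and stays away from zero. For adjacent minima $z_0<z_1$ we define
\begin{equation}
p=\sqrt{2v},\qquad \tau=\int_{z_0+1}^{z_1-1}\frac{dz}{p(z)} .
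\end{equation}
For the lattice, $\tau=2\ln\cot(1/2\lambda)$.

We take $\lambda\to\infty$ with $|\eta|$ bounded by a fixed power of $\ln\lambda$. Positive constants $C,c$ are independent of $\lambda$ and $\eta$. We write $X\lesssim Y$ for $|X|\le C(\ln\lambda)^CY$, and $\tilde O(Y)$ for a quantity bounded by $Ye^{o(\lambda^2)}$. Unmarked norms are $L^2$ norms.

\emph{Interaction.} Atoms of opposite spin interact through the Bethe-Peierls condition. As their separation $r$ vanishes, $r\psi=A+Br+O(r^2)$ with $B=-\eta A$. For $N\ge3$ we regularize triple collisions with a hard core: $\psi$ vanishes whenever an atom has two others within a distance $r_c$. The radius $r_c>0$ is fixed but arbitrarily small, and it drops out of the model parameters. For $N=2$ there is no core.

We define the Hamiltonian by a weighted energy form, following Ref.~\cite{AHS77}. Let $\varphi(r)$ be smooth and positive, equal to $1/r$ near zero and to $1$ for $r\ge r_c/2$. Write $\psi=\mathcal Gf$, where $\mathcal G$ is the product of $\varphi$ over all $\uparrow\downarrow$ pairs and $f$ is Lipschitz with compact support outside the core. With $\mathcal V$ the sum of $V$ over the atoms, set
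\begin{equation}\label{form}
\mathcal E[\psi]=\int\mathcal G^2\Big[\tfrac12|\nabla f|^2+\Big(\mathcal V-\sum_{\uparrow\downarrow}\frac{\nabla^2\varphi}{\varphi}\Big)|f|^2\Big]-4\pi\eta\|A\|^2,
\qquad
\|\psi\|_+^2=\int\mathcal G^2\big[|\nabla f|^2+(1+\mathcal V)|f|^2\big].
\end{equation}
The function $\nabla^2\varphi/\varphi$ is taken at $r>0$ and is bounded, and $\|A\|^2$ is summed over the contact planes $r=0$. Outside the core, pairs with $\varphi\ne1$ share no atom. Integration by parts therefore gives, for $\psi$ with an expansion $r\psi=A+Br+O(r^2)$,
\begin{equation}\label{green}
\mathcal E[\psi',\psi]=\langle\psi'|H_0\psi\rangle-4\pi\langle A'|B+\eta A\rangle ,
\end{equation}
where $H_0$ is the noninteracting Hamiltonian, applied off the planes. The natural boundary condition is thus the Bethe-Peierls condition.

Along a ray $0<r<r_c/4$ leaving a contact plane, the measure $\mathcal G^2r^2dr$ is comparable to a constant times $dr$. The one-dimensional Sobolev inequality then gives $\|A\|^2\le\alpha\|\psi\|_+^2+C\alpha^{-1}\|\psi\|^2$ for $0<\alpha\le1$. It also bounds the probability within a distance $\alpha$ of a plane by $C\alpha\|\psi\|_+^2$. Hence
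\begin{equation}\label{coercive}
\tfrac14\|\psi\|_+^2-C(1+\eta^2)\|\psi\|^2\le\mathcal E[\psi]\le C(1+|\eta|)\|\psi\|_+^2 ,
\end{equation}
and the closure of $\mathcal E$ on fermionic states defines the Hamiltonian $H$. We abbreviate $\mathcal E[\psi',\psi]-E\langle\psi'|\psi\rangle$ as $(\mathcal E-E)[\psi',\psi]$. Suppose $Q$ is a spectral projector whose energies stay a distance $\gtrsim1$ from a bounded energy $E$. Then for $\psi=Q\psi$,
\begin{equation}\label{gap}
\|\psi\|_+\lesssim\sup\big\{\,|(\mathcal E-E)[\psi',\psi]|\;:\;\psi'=Q\psi',\ \|\psi'\|_+=1\big\},
\end{equation}
as follows from Eq.~(\ref{coercive}) on taking $\psi'\propto\mathrm{sgn}(H-E)\psi$.

\emph{Isolated wells.} Let $H_\infty$, with form $\mathcal E_\infty$, describe the same atoms when each site is replaced by a separate copy of space with potential $|\mathbf x|^2/2$. Equations (\ref{green})--(\ref{gap}) hold for it too. Its spectrum is discrete, by Rellich's theorem away from the planes and the probability bound near them.

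We compare $H$ with $H_\infty$ by localization \cite{Simon83}. Put $R=\lambda^{1/4}$. Choose a smooth symmetric cutoff $\Theta$ that equals $1$ when every atom is within $R$ of a site, and $0$ when some atom is farther than $2R$ from all sites. We can arrange that $\Theta$ and $\bar\Theta=\sqrt{1-\Theta^2}$ have gradients $O(1/R)$. On the support of $\Theta$ the two potentials differ by $O(R^3/\lambda)$. Equation (\ref{form}) gives directly
\begin{align}
\mathcal E[\psi]&=\mathcal E[\Theta\psi]+\mathcal E[\bar\Theta\psi]+O(\lambda^{-1/2})\|\psi\|^2,\label{ims}\\
\mathcal E[\psi',\Theta\psi]&=\mathcal E_\infty[\Theta\psi',\psi]+O(\lambda^{-1/4})\|\psi'\|_+\|\psi\|_+ ,\label{transfer}
\end{align}
and Eq.~(\ref{ims}) also holds for $\mathcal E_\infty$. On the support of $\bar\Theta$ we have $\mathcal V\ge c\lambda^{1/2}$. So if $\psi$ lies in the spectral subspace of either operator below $E\le3N/2+2$, Eq.~(\ref{coercive}) gives $\mathcal E[\bar\Theta\psi]\ge0$ and $\|\bar\Theta\psi\|^2\lesssim\lambda^{-1/2}\|\psi\|^2$. Using $\Theta\psi$ as a trial state for the other operator, the min-max principle shows that the levels of $H$ and $H_\infty$ below $3N/2+1$ agree, with multiplicity, up to an error $\lesssim\lambda^{-1/4}$.

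Two atoms in one harmonic well separate into c.m.\ motion $\mathbf X$ and relative motion with $h_r=-\nabla_r^2+r^2/4$ \cite{Busch98}. The noninteracting ground states are $\chi_0(\mathbf X)=(2/\pi)^{3/4}e^{-X^2}$ and $y_0(r)=u_0e^{-r^2/4}$, where $u_0=(2\pi)^{-3/4}$. The decaying $s$-wave solution at energy $3/2-\nu$ is
\begin{equation}\label{busch}
Y_\nu=4\pi(h_r-\tfrac32+\nu)^{-1}\delta^3(\mathbf r)=\frac1r-\kappa(\nu)+O(r),\qquad
\kappa(\nu)=\frac{\sqrt2\,\Gamma(\nu/2)}{\Gamma\big((\nu-1)/2\big)} .
\end{equation}
Differentiating the resolvent gives $\|Y_\nu\|^2=4\pi\kappa'(\nu)$. With $n$ c.m.\ quanta, the interacting levels are $3+n-\nu$, where $\kappa(\nu)=\eta$. The numbers $\kappa_n=\kappa(n)$ begin $\kappa_1=0$, $\kappa_2=\sqrt{2/\pi}$, $\kappa_3=\sqrt{\pi/2}$, and grow as $\sqrt n$.

\emph{Wannier functions.} We use the following standard semiclassical results for $-\frac12\partial_z^2+v$ \cite{HS,Simon84}. Let $D(z,z')$ be the smallest value of $\int p\,|dz|$ over paths from $z$ to $z'$, and let $S=D(z_0,z_1)\propto\lambda^2$. The lowest band has a real orthonormal basis $w_j$, one function per well, permuted by the symmetries of $v$. The diagonal matrix element is $1/2+O(\lambda^{-2})$. The element between adjacent wells is $-t$, with $t=e^{-S+o(\lambda^2)}$, and all others are $\tilde O(t^2)$. For every $\alpha>0$,
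\begin{equation}\label{agmon}
|w_j(z)|+|w_j'(z)|\le C_\alpha\,e^{\alpha\lambda^2-(1-\alpha)D(z,z_j)} .
\end{equation}
Finally, for $z/\lambda$ in any compact interval that contains $z_j/\lambda$ and no other zero of $W$,
\begin{equation}\label{wkb}
w_j(z)=\big[w_*\big((z-z_j)/\lambda\big)+O(\lambda^{-2})\big]e^{-D(z,z_j)},
\end{equation}
with $w_*$ smooth and positive and $w_*(0)=\pi^{-1/4}$. In particular, within $R$ of its center $w_j$ equals $u(z)=\pi^{-1/4}e^{-z^2/2}$, shifted to $z_j$, up to a relative error $O(\lambda^{-1/4})$.

The interaction between neighbors is controlled by the product $w_0w_1$, which we now compute. Take $z_0=0$ and $z_1=2\bar z$. By Eq.~(\ref{agmon}), the product is exponentially smaller than $t$ outside $[-\bar z/2,5\bar z/2]$, in both $L^1$ and $L^2$. It is symmetric about $\bar z$, so it suffices to work on $[-\bar z/2,\bar z]$.

On this interval $w_1^2=\tilde O(t)$. The Schr\"odinger equation then shows that the Wronskian $\mathcal W=w_0w_1'-w_1w_0'$ obeys $\mathcal W'=2tw_0^2+\tilde O(t^2)$, so that $\mathcal W(z)/t=2\int_{-\bar z/2}^zw_0^2+O(e^{-c\lambda^2})$. Integrating $(w_1/w_0)'=\mathcal W/w_0^2$ gives
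\begin{equation}
w_0w_1=t\,(q_\lambda-\zeta w_0^2),\qquad
q_\lambda(z)=\int_0^z\frac{\mathcal W(y)}{t}\frac{w_0^2(z)}{w_0^2(y)}\,dy,\qquad
\zeta=-\frac{w_1(0)}{t\,w_0(0)} .
\end{equation}
We insert Eq.~(\ref{wkb}) in three ranges. For $z<-R$, $q_\lambda=O(e^{-cR^2})$. For $|z|\le R$, $q_\lambda=q\,[1+O(\lambda^{-1/4})]+O(e^{-cR^2})$, where, with $I(z)=\int_{-\infty}^zu^2$,
\begin{equation}\label{xi}
q=u^2\xi,\qquad \xi(z)=\int_0^z\frac{2I}{u^2}=\int_0^\infty\big(e^{2yz}-1\big)e^{-y^2}\frac{dy}{y}.
\end{equation}
For $R\le z\le\bar z$, we have $\mathcal W(y)/t=2+O(e^{-cy^2})$, and the ratio $w_0^2(z)/w_0^2(y)$ equals $\exp(-2\int_y^zp)$ up to a relative error $O(\lambda^{-2}+|z-y|/\lambda)$. Since $p(y)\ge cy$ and $|p'|\le C$, expansion about the endpoint $y=z$ gives $q_\lambda=1/p+O(z^{-3})$. Likewise $q=O(1/z)$ at large $z$, so both tails have norm $O(R^{-1/2})$. We conclude that, in $L^2$,
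\begin{equation}\label{product}
w_0w_1+t\zeta\,(w_0^2+w_1^2)=t\,[\,q(z-z_0)+q(z_1-z)\,]+O(t\lambda^{-1/8}),
\end{equation}
with each $q$ cut off at a distance $R$ from its well.

The constant $\zeta$ is fixed by the orthogonality $\int w_0w_1=0$, which gives $\zeta=\int_{-\bar z/2}^{\bar z}q_\lambda+O(e^{-c\lambda^2})$. From Eq.~(\ref{xi}),
\[
\int_{-\infty}^Rq=\int_0^\infty\big[I(R-y)-I(R)e^{-y^2}\big]\frac{dy}{y}=\ln R+\frac\gamma2+O(1/R).
\]
Adding $\int_R^{\bar z}dz/p$ and using $\int_1^Rdz/p=\ln R+O(R/\lambda)$, we obtain
\begin{equation}\label{zeta}
2\zeta=\tau+\gamma+O(\lambda^{-1/4}\ln\lambda).
\end{equation}

\section{Results}

\subsection{Regions of model validity}

From now on $w_i$ denotes the three-dimensional orbital at site $i$, $\epsilon=3/2+O(\lambda^{-2})$ its energy, and $a_{i\sigma}$ its annihilation operator. Let $P$ project onto the lowest-band states with no doubly occupied site. The operators
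\begin{equation}
d_i=a_{i\downarrow}a_{i\uparrow},\qquad b_{ij}=(a_{j\downarrow}a_{i\uparrow}+a_{i\downarrow}a_{j\uparrow})/\sqrt2
\end{equation}
remove a singlet from one site and from two sites, respectively. We write $b_{i\mathbf e}$ for $b_{ij}$ when $j$ is the neighbor of $i$ along the unit vector $\mathbf e$.

Let $\delta(\eta)$ be the distance from $3N/2$ to the levels of $H_\infty$ with a multiply occupied site, capped at $1$. We call $\eta$ resonant if $\delta(\eta)=0$. Our main result is the following.

\emph{The resonant values of $\eta$ form a discrete set, which for two atoms of opposite spin is $\{\kappa_1,\kappa_2,\dots\}$. Suppose that $|\eta|$ and $1/\delta(\eta)$ are bounded by a fixed power of $\ln\lambda$, as holds for every fixed nonresonant $\eta$. Then for large $\lambda$ there is a unitary map $\mathcal U$ from the range of $P$ onto the spectral subspace of $H$ within $\delta/2$ of $3N/2$ such that, in operator norm, $\mathcal U^\dagger H\mathcal U=H_{t\text{-}J}+O(t^2\lambda^{-1/9})$, where}
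\begin{gather}
H_{t\text{-}J}=P\Big[H_0-2t^2\sum_i\sum_{\mathbf e,\mathbf e'}K(\mathbf e\cdot\mathbf e')\,b^\dagger_{i\mathbf e'}b_{i\mathbf e}\Big]P,\label{tJ}\\
K(s)=\Lambda+\sqrt{\frac\pi2}\,\eta-\sum_{n=1}^\infty\frac{s^n}{n\kappa_{n+1}(\eta-\kappa_n)},\qquad \Lambda=\tau+\gamma-1 .\label{K}
\end{gather}
\emph{Moreover $\|\mathcal U-1\|\lesssim t$ and $P\mathcal U=1+\tilde O(t^2)$.}

The term $PH_0P$ is the exact single-particle hopping, including distant neighbors. The last condition on $\mathcal U$ fixes the basis well enough that the terms of order $t^2$ are unambiguous. Since the subspace is invariant under $H$, Eq.~(\ref{tJ}) describes the evolution of any singly occupied lowest-band state for times much shorter than $\lambda^{1/9}/t^2$.

We first identify the resonant set. For two atoms, a level $3+n-\nu$ equals $3$ exactly when $\eta=\kappa_n$ with $n\ge1$. Since $\kappa'$ is bounded for $\nu\ge1/2$ and $\kappa$ has a simple pole at $\nu=0$,
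\begin{equation}\label{delta2}
\delta(\eta)\ge c\,\min\Big\{(1+|\eta|)^{-1},\ \min_n|\eta-\kappa_n|\Big\}\qquad(N=2).
\end{equation}
For general $N$, the levels of $H_\infty$ are analytic in $\eta$ \cite{Kato}, with slope $-4\pi\|A\|^2\le0$. Only finitely many reach $3N/2$ on a bounded interval. Resonances could therefore accumulate only if a multiply occupied level were identically $3N/2$, which requires $A=0$. A state with $A=0$ is a limit, in $\|\cdot\|_+$, of states vanishing near the contact planes, so $\mathcal E_\infty$ equals its noninteracting energy. The value $3N/2$ then forces every atom into an oscillator ground state. But such a state with a doubly occupied site has $B\neq0$, and by Eq.~(\ref{green}) it is not an eigenstate. The resonant set is thus discrete.

Now let $\Pi$ project onto the stated spectral subspace, and let $Q=1-\Pi$. By the comparison with $H_\infty$, $\Pi$ and $P$ have equal rank, and Eq.~(\ref{gap}) applies to $Q$ at $E=N\epsilon$. Write $h_P=P(H_0-N\epsilon)P=O(t)$. We construct $\mathcal U$ in four steps, starting from a normalized $\psi=P\psi$.

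\textbf{1)} We first admix doubly occupied Wannier states. The nearest-neighbor hops that take $\psi$ out of the range of $P$ give $-tT\psi$, where $T=\sqrt2\sum_{i,\mathbf e}d_i^\dagger b_{i\mathbf e}$. Define
\begin{equation}
\Phi\psi=\Xi\,(1+t\zeta T)\psi ,
\end{equation}
where $\Xi$ is a smooth symmetric cutoff that vanishes near the three-body core and equals $1$ unless some atom has two others within $2r_c$.

This cutoff has a negligible effect. Three distinct sites either differ along two axes or include two that are nonadjacent along one axis. By Eq.~(\ref{agmon}), $\psi$ and its gradient are therefore $\tilde O(t^2)$ where $\Xi\ne1$. In $T\psi$ any three atoms come from at least two sites, so $t\zeta T\psi$ obeys the same bound. Consequently
\begin{align}
(H_0-N\epsilon)\Phi\psi&=h_P\psi-tT\psi+\tilde O(t^2),\label{bulk}\\
\Phi^\dagger(H_0-N\epsilon)\Phi&=h_P-2\zeta t^2\,PT^\dagger TP+\tilde O(t^3).\label{first}
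\end{align}
The state $\Phi\psi$ is smooth, so it has $A=0$, and Eq.~(\ref{first}) is also the matrix of $\mathcal E-N\epsilon$ on these states.

\textbf{2)} Next we find the contact value $B$ of $\Phi\psi$. On lowest-band states, setting a pair at the point $\mathbf X$ is the operator $\sum_iw_i^2d_i+\sqrt2\sum_{i<j}w_iw_jb_{ij}$. We have $d_i\psi=0$ and $d_iT\psi=\sqrt2\sum_{\mathbf e}b_{i\mathbf e}\psi$. The terms with nonadjacent $i,j$, and those in which $b_{ij}$ acts on $t\zeta T\psi$, are $\tilde O(t^2)$. What remains on each bond is precisely the left side of Eq.~(\ref{product}), times the transverse orbitals squared. Hence
\begin{equation}\label{contact}
B=\sqrt2\,t\sum_{i,\mathbf e}q_{\mathbf e}(\mathbf X-\mathbf X_i)\,b_{i\mathbf e}\psi+O(t\lambda^{-1/8}),\qquad
q_{\mathbf e}(\mathbf X)=u_0\chi_0(\mathbf X)\,\xi(\mathbf e\cdot\mathbf X),
\end{equation}
where $\mathbf X_i$ is the position of site $i$. The admixture in step 1 was chosen to remove the large constant $\zeta$ from this expression.

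For a pair in one harmonic well, define the source
\begin{equation}\label{source}
\mathcal S_{\mathbf e}[\psi']=\langle\psi'|\chi_0y_0\rangle+4\pi\langle A'|q_{\mathbf e}\rangle .
\end{equation}
It is bounded by $C\|\psi'\|_+$ because $q_{\mathbf e}$ is square integrable. Its $N$-atom version is $\mathcal S_\psi=\sqrt2\sum_{i,\mathbf e}\mathcal S_{\mathbf e}\otimes b_{i\mathbf e}\psi$, with the pair in well $i$ and the other atoms in the oscillator ground states of their own wells. Equations (\ref{green}), (\ref{bulk}), and (\ref{contact}) give, for every $\psi'$ of finite energy,
\begin{equation}\label{residual}
(\mathcal E-N\epsilon)[\psi',\Phi\psi]=\langle\psi'|h_P\psi\rangle-t\,\mathcal S_\psi[\Theta\psi']+O(t\lambda^{-1/8})\|\psi'\|_+ .
\end{equation}

\textbf{3)} We cancel the source with the response of an isolated well. Since $\eta$ is nonresonant, the two-atom equation
\begin{equation}\label{Zeq}
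(\mathcal E_\infty-3)[\psi',Z_{\mathbf e}]=\mathcal S_{\mathbf e}[\psi']\quad\text{for all }\psi'
\end{equation}
has a unique solution, and $\|Z_{\mathbf e}\|_+\lesssim1$ by Eq.~(\ref{gap}). Site $i$ is empty in $b_{i\mathbf e}\psi$. Therefore $Z_\psi=\sqrt2\sum_{i,\mathbf e}Z_{\mathbf e}\otimes b_{i\mathbf e}\psi$ solves the corresponding $N$-atom equation at energy $3N/2$. Set
\begin{equation}
\Psi\psi=\Phi\psi+t\,\Theta Z_\psi .
\end{equation}
The overlap of $\Theta Z_\psi$ with any state in the range of $P$ is $\tilde O(t)$, because it requires an atom to be near a site other than its own. Thus $P\Psi$ and $\Psi^\dagger\Psi$ both equal $1+\tilde O(t^2)$, and $\|\Psi-1\|\lesssim t$. Equations (\ref{transfer}) and (\ref{residual}) now give
\begin{equation}\label{quasi}
(\mathcal E-N\epsilon)[\psi',\Psi\psi]-\langle\psi'|\Psi h_P\psi\rangle\lesssim t\lambda^{-1/8}\|\psi'\|_+ .
\end{equation}
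Taking $\psi'=Q\psi'$ and using Eq.~(\ref{gap}), we find $\|Q\Psi\|_+\lesssim t\|Q\Psi\|+t\lambda^{-1/8}$, and so $\|Q\Psi\|_+\lesssim t\lambda^{-1/8}$.

\textbf{4)} Finally, set $\mathcal U=\Pi\Psi(\Psi^\dagger\Pi\Psi)^{-1/2}$. This isometry is onto because the ranks agree. The bounds in step 3 give $\Psi^\dagger\Pi\Psi=1+\tilde O(t^2)$ and $\|QP\|\lesssim t$, and hence the stated properties of $\mathcal U$. The energy carried by $Q\Psi$ is quadratic in it and is $\lesssim t^2\lambda^{-1/4}$. To that accuracy, the matrix element of $\mathcal U^\dagger(H-N\epsilon)\mathcal U$ between states $\phi,\psi$ in the range of $P$ is
\[
(\mathcal E-N\epsilon)[\Phi\phi,\Phi\psi]+t\,(\mathcal E-N\epsilon)[\Phi\phi,\Theta Z_\psi]+t\,(\mathcal E-N\epsilon)[\Theta Z_\phi,\Psi\psi].
\]
The first term is given by Eq.~(\ref{first}). Up to errors $\lesssim t^2\lambda^{-1/8}$, the second is $-t^2\mathcal S_\phi[Z_\psi]^*$ by Eq.~(\ref{residual}), and the third vanishes by Eq.~(\ref{quasi}). Pairs in different wells are orthogonal, and $PT^\dagger TP=2\sum_{i,\mathbf e,\mathbf e'}Pb^\dagger_{i\mathbf e'}b_{i\mathbf e}P$. We therefore obtain Eq.~(\ref{tJ}) with the coefficient
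\begin{equation}\label{Kdef}
2\zeta+\mathcal S_{\mathbf e'}[Z_{\mathbf e}]
\end{equation}
in place of $K$. It remains to evaluate this number.

\subsection{Model parameters}

Let $\chi_{n\mathbf e}$ be the c.m.\ state with $n$ quanta along $\mathbf e$, so that $\langle\chi_{n\mathbf e'}|\chi_{n\mathbf e}\rangle=(\mathbf e\cdot\mathbf e')^n$. We have $e^{2y\,\mathbf e\cdot\mathbf X}\chi_0=e^{y^2/2}\sum_ny^n\chi_{n\mathbf e}/\sqrt{n!}$. Inserting this in Eq.~(\ref{xi}) gives $q_{\mathbf e}=u_0\sum_n\xi_n\chi_{n\mathbf e}$, with
\begin{equation}\label{xin}
\xi_0=\frac{\ln2}{2},\qquad
\xi_n=\frac{2^{n/2-1}\Gamma(n/2)}{\sqrt{n!}},\qquad
4\pi u_0^2\,\xi_n^2=\frac1{n\kappa_{n+1}}\qquad(n\ge1).
\end{equation}
The last identity uses the duplication formula and $4\pi u_0^2=\sqrt{2/\pi}$.

By Eq.~(\ref{green}), Eq.~(\ref{Zeq}) requires $(H_0-3)Z_{\mathbf e}=\chi_0y_0$ for $r>0$, together with $B+\eta A=-q_{\mathbf e}$. For the $n=0$ component we expand Eq.~(\ref{busch}) about its pole, $Y_\nu=4\pi u_0y_0/\nu+\tilde Y+O(\nu)$. The finite part satisfies
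\[
\langle y_0|\tilde Y\rangle=0,\qquad (h_r-\tfrac32)\tilde Y=-4\pi u_0y_0\quad(r>0),\qquad
\tilde Y=\frac1r-\sqrt{\frac2\pi}\,(1-\ln2)+O(r).
\]
Matching the boundary condition in each c.m.\ component, we find
\begin{equation}
Z_{\mathbf e}=\chi_0\Big(\beta y_0-\frac{\tilde Y}{4\pi u_0}\Big)-u_0\sum_{n\ge1}\frac{\xi_n\,\chi_{n\mathbf e}Y_n}{\eta-\kappa_n},\qquad
\beta=\sqrt{\frac\pi2}\,\eta-1+\ln2-\xi_0 .
\end{equation}
The series converges in $\|\cdot\|_+$, since its partial sums solve Eq.~(\ref{Zeq}) for truncations of $q_{\mathbf e}$. Substitution in Eq.~(\ref{source}) yields
\begin{equation}
\mathcal S_{\mathbf e'}[Z_{\mathbf e}]=\beta-\xi_0-\sum_{n\ge1}\frac{(\mathbf e\cdot\mathbf e')^n}{n\kappa_{n+1}(\eta-\kappa_n)} .
\end{equation}
Here $\beta-\xi_0=\sqrt{\pi/2}\,\eta-1$. With Eqs.~(\ref{zeta}) and (\ref{Kdef}) this gives Eq.~(\ref{K}) and completes the proof.

On singly occupied states $b_{ij}^\dagger b_{ij}=n_in_j/4-\mathbf s_i\cdot\mathbf s_j$, where $n_i$ and $\mathbf s_i$ are the number and spin on site $i$. Each bond appears twice in Eq.~(\ref{tJ}). The terms with $\mathbf e=\mathbf e'$ are therefore the exchange $J\sum_{\langle ij\rangle}(\mathbf s_i\cdot\mathbf s_j-n_in_j/4)$ with $J=4t^2K(1)$, which is Eq.~(\ref{J}). The shape of the barrier enters only through $t$ and $\tau$.

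The part of $J$ linear in $\eta$ is the Hubbard result, since $U=\sqrt{2/\pi}\,a_s$ to first order. The sum describes virtual molecules with $n$ c.m.\ quanta. The term $4t^2\tau$ does not depend on the interaction, and $\tau$ grows as $\frac12\ln(V_0/E_R)$. Thus at any fixed nonresonant $\eta$, even an attractive one, a sufficiently deep lattice has antiferromagnetic exchange. One may interpret this term as two atoms passing each other under the barrier without sharing a well. Similar logarithms are familiar from pairs of instantons \cite{instanton}. At weak coupling the term is implicit in the correlated-hopping correction of Ref.~\cite{Mathy09}, and Eq.~(\ref{J}) shows that its coefficient is unchanged at strong coupling.

We can now locate the sign changes seen numerically in Ref.~\cite{KD}. Consider two atoms in the double well. By Eq.~(\ref{delta2}), our error bound is uniform on the set where $|\eta|\le\Lambda^2$ and $|\eta-\kappa_n|\ge\Lambda^{-2}$ for all $n$. Take the interval of this set with $\eta<0$, or the one between $\kappa_n$ and $\kappa_{n+1}$ for a fixed $n$. For large $\lambda$, $K(1)$ rises across the interval from negative to positive values, with slope at least $\sqrt{\pi/2}$. The exact triplet energy is $2\epsilon$, while the exact singlet energy is analytic and nonincreasing in $\eta$. The exact splitting therefore has exactly one zero in the interval, within $O(\lambda^{-1/9})$ of the zero of $K(1)$. Solving $K(1)=0$ at large $\Lambda$ gives
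\begin{equation}\label{zeros}
\eta_0=-\sqrt{\frac2\pi}\,\Lambda+O(\Lambda^{-1}),\qquad
\eta_n=\kappa_n+\frac{1}{n\kappa_{n+1}\Lambda}+O(\Lambda^{-2})\qquad(n\ge1).
\end{equation}
This gives one zero at negative $a_s$ and one beside each resonance at positive $a_s$.

The terms with $\mathbf e\ne\mathbf e'$ move a singlet to an adjacent bond when a hole is present. Their amplitudes are $2t^2K(-1)$ along a line and $2t^2K(0)$ around a corner. In the strong-coupling expansion of the Hubbard model both equal $J/2$ \cite{Chao77}, so they would vanish with $J$. Here, where $K(1)=0$,
\begin{equation}
K(0)=\sum_{n\ge1}\frac1{n\kappa_{n+1}(\eta-\kappa_n)},\qquad
K(-1)=\sum_{n\ \mathrm{odd}}\frac2{n\kappa_{n+1}(\eta-\kappa_n)} .
\end{equation}
At $\eta_0$ both are negative and of order $1/\Lambda$, far above the error. At $\eta_n$, $K(0)=\Lambda+O(1)$. Reference \cite{KD} suggested that longer-range or higher-order processes would take over where $J$ vanishes. In a doped lattice the interaction left at order $t^2$ is this singlet hopping.

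Lastly we treat two atoms of opposite spin at the resonances themselves. Let $\eta$ lie in a small fixed neighborhood of $\kappa_n$, and let $\nu$ be the root of $\kappa(\nu)=\eta$ near $n$. The molecular states $M$ of $H_\infty$, with $n$ c.m.\ quanta and relative wave function $Y_\nu/\|Y_\nu\|$, now have energy near $3$. All other doubly occupied levels stay a fixed distance away. We enlarge $\Pi$ to include the corresponding levels of $H$.

Steps 1 and 2 did not use the absence of resonance, so Eqs.~(\ref{gap}) and (\ref{residual}) give $\|Q\Phi\|_+=O(t)$. Similarly, Eq.~(\ref{transfer}) gives $\|Q\Theta M\|_+=O(\lambda^{-1/4})$. As a basis we take the orthonormalized states $\Pi\Phi\psi$, followed by the states $\Pi\Theta M$ orthonormalized against them. The latter differ from $\Theta M$ by $O(\lambda^{-1/4})$ in $\|\cdot\|_+$. In this basis the atomic block of $H$ is $PH_0P+\tilde O(t^2)$, and the molecular block is $H_{\rm mol}=2\epsilon+n-\nu+O(\lambda^{-1/4})$. By Eq.~(\ref{residual}), the coupling between them is $-t\mathcal S_\psi[M]+O(t\lambda^{-1/8})$. For a molecule excited along $\mathbf e$, $\mathcal S_{\mathbf e}[M]=4\pi u_0\xi_n/\|Y_\nu\|$. Thus $H$ reduces to
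\begin{equation}\label{GHM}
PH_0P+H_{\rm mol}-\sqrt2\,g\sum_{i,\mathbf e}\big(m^\dagger_{i\mathbf e}b_{i\mathbf e}+\text{h.c.}\big)+O(t\lambda^{-1/8}),
\qquad
g=\frac{t}{\sqrt{n\,\kappa_{n+1}\,\kappa'(\nu)}},
\end{equation}
where $m^\dagger_{i\mathbf e}$ creates that molecule at site $i$.

In the double well one molecule per site is coupled, and $g$ is the particle-assisted hopping rate of Refs.~\cite{Duan,KD}. Since $\kappa'(1)=\sqrt{\pi/2}$ and $\kappa'(2)=\sqrt{2/\pi}\,\ln2$, the first two resonances have
\begin{equation}
g=t\quad(\eta=0),\qquad g=\frac{t}{\sqrt{2\ln2}}\quad\big(\eta=\sqrt{2/\pi}\big).
\end{equation}
This accounts for the finding of Ref.~\cite{KD} that $g$ is comparable to $t$ at both. Although the wells become harmonic as $\lambda\to\infty$, $g/t$ stays finite, because the coupling comes from the tail of the neighboring orbital. In a lattice, $m_{i,-\mathbf e}=(-1)^nm_{i\mathbf e}$, which is the parity rule of Ref.~\cite{Stecher11}. Each axis couples to a different molecule, so a cubic lattice at unitarity requires three molecular orbitals per site.

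\section{Conclusions}

We have derived the $t$-$J$ model for strongly interacting fermions from the continuum Hamiltonian, with an error that is asymptotically smaller than $t^2/\hbar\omega$. One explicit function, Eq.~(\ref{K}), gives the superexchange and both three-site amplitudes. It explains the sign changes of $J$ on both sides of unitarity, and it shows that exchange can be switched off while singlet hopping remains. For two atoms we have also obtained the particle-assisted hopping rate at each resonance.

The results are asymptotic. Our error exponent is not optimized and does not certify the formulas at depths near $10E_R$. The constants depend on the numbers of atoms and sites, so we make no claim about the thermodynamic limit. For $N\ge3$ the constants and the resonant set may also depend on $r_c$. The recent proof of stability without a core \cite{Goto26} suggests that the core can be removed, but we have not shown this. The singly occupied manifold generally lies above states containing molecules, and we have neglected the effective range and inelastic loss. At resonant values of $\eta$, including unitarity, we have treated only two atoms. Extending Eq.~(\ref{GHM}) to more atoms, where a molecule can exchange places with an atom, is a natural next step.

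\begin{thebibliography}{99}
\bibitem{Bloch08} I. Bloch, J. Dalibard, and W. Zwerger, Rev. Mod. Phys. \textbf{80}, 885 (2008).
\bibitem{Trotzky08} S. Trotzky \textit{et al.}, Science \textbf{319}, 295 (2008).
\bibitem{Duan} L.-M. Duan, Phys. Rev. Lett. \textbf{95}, 243202 (2005); Europhys. Lett. \textbf{81}, 20001 (2008).
\bibitem{KD} J. P. Kestner and L.-M. Duan, Phys. Rev. A \textbf{81}, 043618 (2010), arXiv:0912.1640.
\bibitem{KD2} J. P. Kestner and L.-M. Duan, New J. Phys. \textbf{12}, 053016 (2010).
\bibitem{Buchler10} H. P. B\"uchler, Phys. Rev. Lett. \textbf{104}, 090402 (2010).
\bibitem{Cui10} X. Cui, Y. Wang, and F. Zhou, Phys. Rev. Lett. \textbf{104}, 153201 (2010).
\bibitem{Wall12} M. L. Wall and L. D. Carr, Phys. Rev. Lett. \textbf{109}, 055302 (2012).
\bibitem{Adlong24} H. S. Adlong, J. Levinsen, and M. M. Parish, arXiv:2409.12908.
\bibitem{Stecher11} J. von Stecher, V. Gurarie, L. Radzihovsky, and A. M. Rey, Phys. Rev. Lett. \textbf{106}, 235301 (2011).
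\bibitem{Mathy09} C. J. M. Mathy and D. A. Huse, Phys. Rev. A \textbf{79}, 063412 (2009).
\bibitem{BL82} M. B\"uttiker and R. Landauer, Phys. Rev. Lett. \textbf{49}, 1739 (1982).
\bibitem{AHS77} S. Albeverio, R. H{\o}egh-Krohn, and L. Streit, J. Math. Phys. \textbf{18}, 907 (1977).
\bibitem{Simon83} B. Simon, Ann. Inst. H. Poincar\'e A \textbf{38}, 295 (1983).
\bibitem{Busch98} T. Busch, B.-G. Englert, K. Rzazewski, and M. Wilkens, Found. Phys. \textbf{28}, 549 (1998).
\bibitem{HS} B. Helffer and J. Sj\"ostrand, Commun. Partial Differ. Equ. \textbf{9}, 337 (1984); Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{42}, 127 (1985); M. Dimassi and J. Sj\"ostrand, \textit{Spectral Asymptotics in the Semi-Classical Limit} (Cambridge University Press, 1999), Chaps. 3 and 6.
\bibitem{Simon84} B. Simon, Ann. Math. \textbf{120}, 89 (1984).
\bibitem{Kato} T. Kato, \textit{Perturbation Theory for Linear Operators} (Springer, 1976), Chap. VII, Sec. 4.
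\bibitem{instanton} E. B. Bogomolny, Phys. Lett. B \textbf{91}, 431 (1980); J. Zinn-Justin, Nucl. Phys. B \textbf{192}, 125 (1981).
\bibitem{Chao77} K. A. Chao, J. Spa{\l}ek, and A. M. Ole\'s, J. Phys. C \textbf{10}, L271 (1977); A. Auerbach, \textit{Interacting Electrons and Quantum Magnetism} (Springer, 1994), Chap. 3.
\bibitem{Goto26} Y. Goto, arXiv:2612.22150.
\end{thebibliography}

\end{document}
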